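# Tight bounds for multi-dimensional energy parity games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of energy parity games with $n$ vertices, $d$ counters and weights bounded by $W$, up to the constants in the exponents. If any initial credit suffices to win, then credit $(dnW)^{O(d)}$ suffices, whatever the number of priorities. The game therefore reduces to a parity game of size $(dnW)^{O(d^2)}$ when the credit is arbitrary, and of size $(nW)^{2^{O(d\log d)}}$ when it is given. All three exponents are optimal: the first and third unconditionally, the second under the Exponential Time Hypothesis. We also show that energy games and mean-payoff games are coNP-complete already in dimension two. Finally, multi-dimensional mean-payoff parity games with unrestricted strategies are decidable, and coNP-complete.

## 1. Introduction

### 1.1 The problems

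A *game* $G$ is a finite directed multigraph with $n\ge2$ vertices. Each vertex has an outgoing edge and belongs to Eve or to Adam, who chooses the next edge there. Each edge $e$ has a weight $w(e)\in\mathbb Z^d$ with $\|w(e)\|\le W$. Here $W\ge1$ is an integer and $\|\cdot\|$ is the maximum norm. Functions on edges extend additively to paths.

Each vertex has a positive integer *priority*, and $\pi(e)$ denotes the priority of the source of $e$. A play satisfies the *parity condition* if the largest priority seen infinitely often is even. A game is *without priorities* if all priorities equal $2$.

Eve *wins from $v$ with credit* $x\in\mathbb N^d$ if she can enforce both the parity condition and $x+w(\rho)\ge0$ for every prefix $\rho$ of the play. We study three problems.

* **Arbitrary credit (AC).** Does Eve win from $v$ with some credit?
* **Given credit (GC).** Does Eve win from $v$ with a given credit $x$?
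* **Mean payoff (MP).** Can Eve, using any amount of memory, enforce the parity condition together with a nonnegative $\liminf$ average weight in every coordinate?

Numbers are written in binary. Parallel edges are assumed to have distinct weights, and upper bounds exclude the time needed to read the input.

### 1.2 Previous results

Jurdziński, Lazić and Schmitz [2] proved that games without priorities are solvable in pseudo-polynomial time for fixed $d$. Their key result is a bound on the credit whose exponent is cubic in $d$.

Colcombet, Jurdziński, Lazić and Schmitz [1] used perfect half space games to handle $p$ priorities. They solved AC in time $(nW)^{O((d+p)^3\log(d+p))}$ and GC in time $(nW)^{2^{O(d\log(d+p))}}$. Priorities are turned into additional counters in their approach, so $p$ appears in the exponents.

AC is coNP-complete [3, 4], but the hardness proof uses an unbounded number of counters. To our knowledge, coNP-hardness was not known in any fixed dimension.

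GC is 2-EXPTIME-hard [5], by a construction in the style of Lipton that gives an exponent $2^{\Omega(d)}$. The same gap between $2^{\Omega(d)}$ and $2^{O(d\log d)}$ existed for coverability in vector addition systems. There it was closed in favour of $2^{\Theta(d)}$ [6], even for alternating systems [7].

MP without priorities is solvable in time $(dnW)^{O(d^2)}$ [8]. With priorities, its decidability is listed as open by Najib [9].

Preprints from 2026 solve parity games and one-dimensional mean-payoff games in polynomial time; see Comin [10], who builds on work of OpenAI. Using them inside the reduction of [1] lowers its exponent for AC to roughly $(d+p)^2$. This neither removes $p$ from the exponent nor improves the credit bound.

### 1.3 New results

The main theorem is structural. Put $\beta(n)=(16dnW)^{13d}$.

**Theorem 1.** *If Eve wins from $v$ with some credit, then she has a strategy from $v$ under which every play satisfies the parity condition, and every finite segment of every play has weight at least $-\beta(n)$ in each coordinate. In particular, credit $\beta(n)$ in each coordinate suffices.*

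The linear exponent is optimal: credit $W^{d-2}/2$ can be necessary in a game with two vertices (Remark 13).

**Theorem 2.** *For $d\ge2$, AC reduces to a parity game in time $(dnW)^{O(d^2)}$, and GC reduces to a parity game in time $(nW)^{2^{O(d\log d)}}$. The parity game uses only the priorities of $G$ and priority $1$.*

By [10, Theorem 1], parity games are solvable in polynomial time. Hence **AC and GC are solvable within these time bounds for any number of priorities**. This consequence, and its analogue for Theorem 5, are our only uses of [10]. The older algorithm of [11] already gives the same bounds up to a factor depending only on $p$.

The next two theorems show that these exponents cannot be improved.

**Theorem 3.** *For every fixed $d\ge2$, AC and MP are coNP-hard, even without priorities. Under the Exponential Time Hypothesis (ETH) there is $\delta>0$ such that, for every fixed $d\ge 2$, neither problem is solvable in time $W^{\delta d^2}\operatorname{poly}(|G|)$.*

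**Theorem 4.** *Let $m\ge3$ and $d\ge4m+6$. No deterministic Turing machine solves GC in dimension $d$ in time $O(n^{(m^m-4)/6})$, even without priorities, with $W=1$ and with credit $0$. Thus the exponent for GC is $2^{\Omega(d\log d)}$, unconditionally.*

So the improvement achieved for coverability in [6, 7] is impossible for energy games.

**Theorem 5.** *MP reduces in polynomial time to AC. It is coNP-complete, and it reduces to a parity game in time $(dnW)^{O(d^2)}$.*

## 2. Preliminaries

We use the positional determinacy of finite parity games and the following known fact ([4]; see also [1, Sections 1 and 5.3]).

**Fact.** *AC is in coNP. If Eve wins from $v$ with no credit, then Adam has a single positional strategy that wins from $v$ against all credits.*

In the game with *cap* $\gamma$, the counters start at $\min(x,\gamma)$ and are updated by $x\mapsto\min(x+w(e),\gamma)$, coordinatewise. This is a parity game with $n(\gamma+1)^d$ vertices and a losing sink, which is entered when a counter becomes negative. A winning strategy for Eve remains winning if the credit or the cap is increased, or if the cap is removed.

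A capped counter that starts at $\gamma$ always equals $\gamma$ plus the weight of some suffix of the history. Hence:

$$\text{if all segments have weight}\ge-\beta,\text{ a capped counter starting at }\gamma\text{ stays}\ge\gamma-\beta. \tag{1}$$

Notation introduced in the following sections is local to each section.

## 3. Proof of Theorem 1

### 3.1 Certificates

A *certificate* for $(G,v_0)$ is a finite rooted multigraph $\Gamma$ with a homomorphism to $G$ that sends the root to $v_0$. Its edges inherit weights and priorities from $G$. We require the following.

* Every node is reachable from the root and has an outgoing edge.
* A node above an Adam vertex $u$ has an outgoing edge above each edge leaving $u$.
* Every nonempty closed walk has weight $0$ and even largest priority.

We assume no bound on the size of $\Gamma$.

Construct $G^-$ from $G$ as follows. For each vertex $v$, add an Eve vertex $v^-$ of priority $1$, and redirect to $v^-$ all edges entering $v$. Give $v^-$ a zero-weight edge to $v$ and, for each counter, a loop that decrements that counter.

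The next lemma is the usual self-covering tree argument [4, 12].

**Lemma 6.** *If Eve wins $G$ from $v_0$ with some credit, then $(G^-,v_0)$ has a certificate.*

*Proof.* Unfold her strategy into a finitely branching tree. Every infinite branch has positions $s<t$ at the same vertex such that the segment between them has nonnegative weight and even largest priority. To see this, apply Dickson's lemma to the counter values at the sufficiently late visits to a recurring vertex of largest recurring priority.

Cut each branch at the first such $t$. By König's lemma the remaining tree is finite. Insert the visits to the vertices $v^-$. Just before each leaf $t$, insert decrements that make the weight from $s$ to $t$ exactly zero. Then identify $t$ with its ancestor $s$.

The result is a tree with back edges. Each back edge closes a cycle of weight zero and even largest priority. The edge multiset of any closed walk is the sum of the cycles of its back edges, because the difference is a circulation supported on a tree. The third requirement follows. ∎

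**Proposition 7.** *Suppose that $G$ has priorities in $\{1,\dots,n\}$ and that $(G,v_0)$ has a certificate. Then Eve can enforce from $v_0$ the parity condition together with $\|w(\rho)\|\le(8dnW)^{12d}$ for all prefixes $\rho$.*

This implies Theorem 1. Renumber the priorities of $G$ so that they lie in $\{1,\dots,n+1\}$, and apply the proposition to $G^-$, which has $2n$ vertices. The resulting strategy never stays at a vertex $v^-$ forever. Eve follows it in $G$, omitting the decrements. Every segment then has weight at least $-2(16dnW)^{12d}\ge-\beta(n)$.

The proof of Proposition 7 runs as follows. We encode priorities as scalar rewards $c$. Eve maintains a price vector $\lambda$ for the counters and tries to close only cycles $C$ with $\lambda\cdot w(C)+c(C)\ge0$. The certificate lets her do so with a total error proportional to the distance travelled by $\lambda$. Conversely, the price rule bounds that distance in terms of the error. Together these estimates bound $\lambda$ over a very long finite horizon, and the counters are only logarithmic in $\lambda$. Positional determinacy then removes the horizon.

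Fix the constants
$$M=nW,\qquad R=(8dM)^d,\qquad B=R^{12},\qquad N=n(2B+1)^d,$$
$$K=R^{14d},\qquad J=K^{n+2},\qquad m=14d(n+2),\qquad t_i=R^{2i}\quad(0\le i\le m).$$
Let $A=\{a\in\mathbb Z^d:\|a\|\le M\}$. This set contains the weight of every simple cycle and every simple path. We have
$$R\ge16,\quad dM\le R/8,\quad |A|\le R,\quad d!\,M^d\le R,\quad 4N\le K,\quad m\le 7R/2,\quad t_m=K^{2n+4}.$$
The reward of an edge is $c(e)=(-K)^{\pi(e)}$.

### 3.2 Prices

The price rule is a form of mirror descent. Put $\varphi(u)=\operatorname{sgn}(u)\ln(1+|u|)$ and
$$\Phi(\lambda)=R^8\sum_{b\in A}\varphi(b\cdot\lambda)\,b\qquad(\lambda\in\mathbb R^d).$$
Since $A$ contains the unit vectors, $\Phi$ is the gradient of a strictly convex function of superlinear growth. It is therefore a bijection of $\mathbb R^d$. Its Jacobian
$$R^8\sum_{b\in A}\frac{bb^{\mathsf T}}{1+|b\cdot\lambda|}$$
is continuous and positive definite, so $\Phi^{-1}$ is continuously differentiable. Also $\Phi(0)=0$.

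Given $a_1,a_2,\ldots\in A$, let $y(s)$ be the continuous path with $y(0)=0$ and $\dot y=a_k$ on $(k-1,k)$. Define $\lambda(s)=\Phi^{-1}(-y(s))$.

**Lemma 8.** *The following hold, the second at non-integer times.*

1. $\|y\|\le R^9M\ln(1+dM\|\lambda\|)$.
2. $\|\dot\lambda\|\le R^{-7}(1+|\lambda\cdot\dot y|)$.
3. $\int_0^j\lambda\cdot\dot y\,ds\le0$ *for every $j$.*

*Proof.* Part 1 is immediate from the definition of $\Phi$.

Part 2 uses a classical estimate for weighted least squares (cf. [14]). Let $a=\dot y$. Let $X$ be the matrix with rows $b\in A$, and let $D$ be diagonal with entries $D_b=1/(1+|b\cdot\lambda|)$. Let $\mathbf 1_a$ be the indicator vector of row $a$, and let $u$ solve
$$X^{\mathsf T}DXu=X^{\mathsf T}D\mathbf 1_a=D_a\,a.$$
Differentiating $\Phi(\lambda)=-y$ gives $\dot\lambda=-R^{-8}u/D_a$. So it suffices to show $\|u\|\le R$.

Let $X^{(k)}$ be $X$ with its $k$th column replaced by $\mathbf 1_a$. Cramer's rule and the Cauchy–Binet formula give
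$$u_k=\frac{\det(X^{\mathsf T}DX^{(k)})}{\det(X^{\mathsf T}DX)}=\frac{\sum_I D_I\,\det X_I\,\det X^{(k)}_I}{\sum_I D_I\,(\det X_I)^2}.$$
Here $I$ ranges over the sets of $d$ rows, and $D_I=\prod_{b\in I}D_b>0$. We have $|\det X_I^{(k)}|\le d!\,M^d\le R$. By integrality, $|\det X_I|\le(\det X_I)^2$. Hence $|u_k|\le R$.

For part 3,
$$\int_0^j\lambda\cdot\dot y\,ds=-R^8\sum_{b}\int_0^j\frac{(b\cdot\lambda)(b\cdot\dot\lambda)}{1+|b\cdot\lambda|}\,ds=-R^8\sum_b\int_0^{b\cdot\lambda(j)}\frac{r\,dr}{1+|r|}\le0.\qquad∎$$

### 3.3 Anchors and safe edges

Eve keeps an *anchor* $\alpha_i\in\mathbb R^d$ at each level $i=0,\dots,m$. The anchor $\alpha_i$ is *accurate for* $\lambda$ if $\|\lambda-\alpha_i\|\le t_i/R^2$.

We round anchors by simultaneous Diophantine approximation, in the spirit of Frank and Tardos [13]. By Dirichlet's theorem there are an integer $1\le Q_i\le R$ and a vector $z_i\in\mathbb Z^d$ with
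$$\|Q_i\alpha_i/t_i-z_i\|\le\frac1{8dM}.$$
Fix such a pair as a function of $i$ and $\alpha_i$. Define
$$\ell_i(e)=z_i\cdot w(e)+\begin{cases}Q_i\,c(e)/t_i&\text{if }|c(e)|\ge t_i,\\0&\text{otherwise.}\end{cases}$$
Both $|c(e)|$ and $t_i$ are powers of $R^2$. So $\ell_i(e)$ is an integer, and every omitted reward has absolute value at most $t_i/R^2$.

**Lemma 9.** *Let $C$ be a simple cycle, and let $\alpha_i$ be accurate for $\lambda$. If $\ell_i(C)>0$, then $\lambda\cdot w(C)+c(C)>0$. If $\ell_i(C)=0$, then $\lambda\cdot w(C)+c(C)\ge-t_i$.*

*Proof.* The rounding, the difference $\lambda-\alpha_i$, and the omitted rewards contribute the three error terms in
$$\Bigl|\frac{Q_i}{t_i}\bigl(\lambda\cdot w(C)+c(C)\bigr)-\ell_i(C)\Bigr|\le\frac18+\frac{dM}{R}+\frac nR\le\frac38 .$$
Both claims follow because $\ell_i(C)$ is an integer. ∎

Write $\ell_{\ge i}=(\ell_m,\ell_{m-1},\dots,\ell_i)$, and order such tuples lexicographically by $\preceq$. They play the role of the perfect half spaces of [1, 2].

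Every nonempty closed walk of the certificate $\Gamma$ has $\ell_{\ge0}\succ0$. Indeed, its weight is zero and its largest priority $q$ is even. At level $i=7dq$ we have $t_i=K^q$, so $\ell_i$ is positive on the walk. At all higher levels the value is zero.

Let $U$ be the set of vertices in the image of $\Gamma$. For $v\in U$, let $F_i(v)$ be the lexicographic minimum of $\ell_{\ge i}(P)$ over the walks $P$ in $\Gamma$ from the root to a node above $v$. The minimum exists because deleting a closed walk never increases the value. Call an edge $e$ from $u\in U$ to $v\in U$ *$i$-safe* if
$$F_i(v)\preceq F_i(u)+\ell_{\ge i}(e).$$

**Lemma 10.** *For any choice of anchors:*

1. *Every Eve vertex in $U$ has a $0$-safe outgoing edge, and every edge leaving an Adam vertex in $U$ is $0$-safe.*
2. *A $0$-safe edge is $i$-safe for all $i$. Being $i$-safe depends only on $\alpha_i,\dots,\alpha_m$.*
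3. *A cycle $C$ of $i$-safe edges has $\ell_{\ge i}(C)\succeq0$.*

*Proof.* For part 1, take a walk attaining $F_0(u)$. The image of any edge of $\Gamma$ that extends this walk is $0$-safe. For part 2, truncation of tuples preserves $\preceq$, so $F_i$ is the truncation of $F_0$. Moreover, $F_i$ is defined from $\ell_{\ge i}$ alone. For part 3, sum the defining inequalities around $C$. ∎

### 3.4 A strategy for a finite horizon

Decompose the play as it proceeds. Keep a simple path from $v_0$ to the current vertex, called the *stack*. Whenever a new edge closes a cycle, remove that cycle from the stack.

Let $C_1,C_2,\dots$ be the removed cycles. Their weights $a_k=w(C_k)$ define $y$ and $\lambda$ as in Section 3.2. *Phase $k$* consists of the moves after the completion of $C_{k-1}$, up to and including the move that completes $C_k$. Phase $1$ starts at the beginning of the play.

Eve plays as follows.

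* Initially all anchors are $0$.
* She always chooses an edge that is $0$-safe for the current anchors.
* At the end of phase $k$, she *resets* to $\lambda(k)$ every anchor that is not accurate for $\lambda(k)$.

By Lemma 10, the play stays in $U$, and every edge is $0$-safe at the moment it is played. During phase $k$, all anchors are accurate for $\lambda(k-1)$.

For $s\in(k-1,k)$ put $g(s)=\lambda(s)\cdot a_k+c(C_k)$. Write $r^-=\max(-r,0)$, and define
$$\Lambda_j=\int_0^j\|\dot\lambda\|\,ds,\qquad \Delta_j=\int_0^jg^-\,ds,\qquad S_j=\sum_{k\le j}\sum_{e\in C_k}|c(e)|.$$
For $j\le J$ we have $Kj\le S_j\le JnK^n\le K^{2n+3}$.

**Lemma 11.** *For all $j\le J$, we have $\Delta_j\le S_j/2$ and $\Lambda_j\le S_j$.*

*Proof.* We use induction on $j$; the case $j=0$ is trivial. For $k<j$, the induction hypothesis gives $\|\lambda(k)\|\le K^{2n+3}\le t_m/R^2$. So level $m$ is not reset before $C_j$ is completed.

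*The movement bounds the error.* Fix $k\le j$. Let $i<m$ be the highest level reset between the first and the last move of $C_k$, with $i=-1$ if there was no reset. Whenever an edge of $C_k$ was played, the anchors at levels above $i$ were those of phase $k$. By Lemma 10, $\ell_{\ge i+1}(C_k)\succeq0$ for these anchors. So either some entry of this tuple is positive, or $\ell_{i+1}(C_k)=0$. In both cases Lemma 9 gives
$$\lambda(k-1)\cdot a_k+c(C_k)\ge-t_{i+1}.$$
Consequently,
$$\int_{k-1}^kg^-\,ds\le t_{i+1}+dM(\Lambda_k-\Lambda_{k-1}).$$

If $i=-1$, then $t_{i+1}=1$. Otherwise, charge $t_{i+1}=R^2t_i$ to a reset of level $i$ that occurred between the first and the last move of $C_k$. At that reset, the first edge of $C_k$ was on the stack. The stack has fewer than $n$ edges, so each reset is charged at most $n$ times.

Each reset of level $i$ requires $\lambda$ to have moved by more than $t_i/R^2$ since that anchor was last set. So level $i$ is reset at most $R^2\Lambda_j/t_i$ times. Summing over the levels $0,\dots,m-1$,
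$$\Delta_j\le j+(mnR^4+dM)\Lambda_j\le j+R^6\Lambda_j. \tag{2}$$

*The error bounds the movement.* On $(k-1,k)$,
$$|\lambda\cdot a_k|=\lambda\cdot a_k+2(\lambda\cdot a_k)^-\le\lambda\cdot a_k+2g^-+2|c(C_k)|.$$
Integrating, and using parts 2 and 3 of Lemma 8,
$$\Lambda_j\le R^{-7}(j+2\Delta_j+2S_j). \tag{3}$$

Since $R\ge16$, inequalities (2) and (3) give $\Delta_j\le j+(j+2\Delta_j+2S_j)/16$. As $j\le S_j/16$, this implies $\Delta_j\le S_j/2$. Then (3) gives $\Lambda_j\le4R^{-7}S_j\le S_j$. ∎

Let $\rho$ be the play up to the completion of $C_J$. Whatever Adam does, $\rho$ has two properties.

First, **every prefix of $\rho$ has weight of norm at most $B$.** Such a weight is the sum of some $y(j)$, with $j\le J$, and the weight of the stack. By Lemma 11, $1+dM\|\lambda(j)\|\le K^{2n+4}=R^{2m}$. By Lemma 8, the norm is therefore at most
$$R^9M\cdot2m\ln R+M\le\tfrac78R^{12}+M\le B.$$

Second, put $c'(e)=c(e)+|c(e)|/2$. By Lemmas 8 and 11,
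$$\sum_{k\le J}c(C_k)=\int_0^Jg\,ds-\int_0^J\lambda\cdot\dot y\,ds\ge-\Delta_J\ge-S_J/2.$$
Thus $\sum_{k\le J}c'(C_k)\ge0$. Adding the edges left on the stack, we get
$$c'(\rho)\ge-nK^n/2. \tag{4}$$

### 3.5 Removing the horizon

Consider the parity game on the $N$ configurations $(v,x)$ with $x\in\mathbb Z^d$ and $\|x\|\le B$. Moves add their weights to $x$, and Eve loses if the bound is exceeded. Proposition 7 says that she wins from $(v_0,0)$.

Suppose she does not. Then Adam has a positional winning strategy. Let $\rho$ be the finite play produced by this strategy against the strategy of Section 3.4. Its length $T$ is at least $J$, and it stays among the $N$ configurations.

Decompose $\rho$ into simple cycles *of configurations* and a path with fewer than $N$ edges. Adam's strategy is positional and winning, so each of these cycles has an odd largest priority $q$. Its $c'$-value is therefore at most
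$$-\tfrac12K^q+\tfrac32NK^{q-1}\le-\tfrac18K^q\le-\tfrac12N.$$
Each cycle has at most $N$ edges, so
$$c'(\rho)\le-\tfrac12(T-N)+\tfrac32NK^n.$$
Together with (4), this gives $T\le N+3NK^n+nK^n\le5NK^n<J$, a contradiction. This proves Proposition 7 and Theorem 1. ∎

## 4. Proof of Theorem 2

By Theorem 1 and (1), Eve wins with some credit if and only if she wins with cap $\beta(n)$ starting from full counters. This is a parity game of size $(dnW)^{O(d^2)}$, which proves the claim for AC. It also shows that $(\beta(n)+1)^d$ memory states suffice.

For GC we use an induction in the style of Rackoff [15], as in [2, 12]. Put
$$\gamma_0=\beta(n),\qquad \gamma_{k+1}=\gamma_k+\beta(n\gamma_k^d+2).$$
For a set $I$ of counters and $x\in\mathbb N^I$, call $(v,x)$ *viable* if Eve wins from $v$ with some credit that extends $x$.

**Claim.** *If $|I|=k$ and $(v,x)$ is viable, then Eve wins from $v$ with cap $\gamma_k$, given credit $x$ on $I$ and $\gamma_k$ elsewhere.*

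For $k=0$ this is Theorem 1. Let $|I|=k+1$, and call $x$ *small* if all its entries are below $\gamma_k$.

If $x$ is not small, remove from $I$ a counter whose entry is at least $\gamma_k$, and apply the induction hypothesis and monotonicity. This case only needs the counters outside $I$ to be at least $\gamma_k$.

If $x$ is small, form a game $G'$ whose vertices are the viable small pairs, with inherited owners and priorities. Add two sinks $\top$ and $\bot$, with zero-weight loops and priorities $2$ and $1$ respectively. An edge $e$ from $u$ to $u'$ leads from $(u,x')$

* to $(u',x'+w(e)|_I)$, if this pair is viable and small;
* to $\top$, if this pair is viable and not small;
* to $\bot$ otherwise.

Its weight is $w(e)$ with the coordinates in $I$ set to zero.

A winning strategy in $G$ visits only viable pairs, so Eve wins $G'$ from $(v,x)$ with some credit. The game $G'$ has at most $n\gamma_k^d+2$ vertices. Eve takes the strategy that Theorem 1 gives for $G'$ and follows it in $G$ with cap $\gamma_{k+1}$.

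This strategy avoids $\bot$. The counters in $I$ are tracked exactly until $\top$ is reached, and by (1) the others stay at least $\gamma_k$. If $\top$ is never reached, Eve wins. If it is reached, she continues as in the case where $x$ is not small. This proves the claim.

Taking $k=d$, Eve wins with credit $x$ if and only if she wins with credit $x$ and cap $\gamma_d$. Since $\gamma_{k+1}\le\gamma_k^{O(d^2)}$, the capped game has size $(nW)^{2^{O(d\log d)}}$. ∎

## 5. Proof of Theorem 3

The idea is that a small acyclic game can compute the iterated tent map, and so read many bits from a single coordinate of a price vector.

Let $\psi$ be a 3-CNF formula with $\nu$ variables. Put
$$r=\lfloor d/2\rfloor,\qquad s=\lceil d/2\rceil,\qquad b=\lceil\nu/(rs)\rceil,\qquad L=sb.$$
After adding unused variables, index the variables by pairs $(i,j)$ with $1\le i\le r$ and $0\le j<L$. Name the unit vectors of $\mathbb Z^d$ as $\xi_1,\dots,\xi_r,u_0,\dots,u_{s-1}$, and put
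$$\theta_j=2^{\,j\bmod b}\,u_{\lfloor j/b\rfloor}.$$

The game has an Eve vertex called the root, and an Adam vertex for each clause. For each variable it has an Eve vertex $P_{ij}$, representing the positive literal, and an Adam vertex $N_{ij}$, representing the negative literal. The edges are as follows.

* Zero-weight edges lead from the root to each clause, and from each clause to its literals.
* For $j<L-1$, both $P_{ij}$ and $N_{ij}$ have edges to $P_{i,j+1}$ and to $N_{i,j+1}$. The edges leaving $P_{ij}$ have weight $-\theta_j$. Those leaving $N_{ij}$ have weight $\theta_j$.
* $P_{i,L-1}$ returns to the root with weight $\xi_i-\theta_{L-1}$, and $N_{i,L-1}$ returns with the opposite weight.

The game has polynomial size, and $W=2^{b-1}\le2^{\nu/(rs)}$.

A *round* runs from the root until the next visit to the root. For $\lambda\in\mathbb R^d_{\ge0}$, consider a single round in which Eve maximises $\lambda\cdot w$ and Adam minimises it. By backward induction, $P_{ij}$ has value $D_{ij}$ and $N_{ij}$ has value $-D_{ij}$, where
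$$D_{i,L-1}=\lambda\cdot\xi_i-\lambda\cdot\theta_{L-1},\qquad D_{ij}=|D_{i,j+1}|-\lambda\cdot\theta_j. \tag{5}$$
The value $\operatorname{val}(\lambda)$ of the root is negative exactly when every clause contains a literal of negative value.

*Suppose that $\psi$ is satisfiable.* Fix a satisfying assignment. Let $\varepsilon_{ij}=-1$ for true variables and $\varepsilon_{ij}=1$ for false ones. Set $\lambda\cdot u_k=2^{bk}$, so that $\lambda\cdot\theta_j=2^j$. Define
$$D_{i0}=\varepsilon_{i0}/2,\qquad D_{i,j+1}=\varepsilon_{i,j+1}(D_{ij}+2^j).$$
By induction, $0<|D_{ij}|<2^j$ and $D_{ij}$ has sign $\varepsilon_{ij}$. Set $\lambda\cdot\xi_i=D_{i,L-1}+2^{L-1}>0$. Then (5) holds, so $\operatorname{val}(\lambda)<0$.

By playing optimally in each round, Adam makes $\lambda\cdot w$ decrease at a linear rate. Since $\lambda\ge0$, Eve loses both AC and MP.

*Suppose that $\psi$ is unsatisfiable.* Then $\operatorname{val}(\lambda)\ge0$ for all $\lambda\ge0$. Otherwise, making $(i,j)$ true exactly when $D_{ij}<0$ would satisfy $\psi$.

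Fix a positional strategy of Adam, and let $S$ be the finite set of weights of the rounds consistent with it. For every $\lambda\ge0$, some $a\in S$ has $\lambda\cdot a\ge0$. By the minimax theorem, some convex combination of $S$ is nonnegative, and its coefficients can be taken rational.

Clearing denominators gives a nonempty sequence of rounds of nonnegative total weight. Repeating it forever defeats Adam's strategy with a finite credit. By the Fact, Eve wins AC, and therefore also MP.

This proves coNP-hardness. Since $rs\ge d^2/5$, an algorithm running in time $W^{\delta d^2}\operatorname{poly}(|G|)$ would decide 3-SAT in time $2^{5\delta\nu}\operatorname{poly}(|\psi|)$. For sufficiently small $\delta$, independent of $d$, this contradicts ETH. ∎

## 6. Proof of Theorem 4

Lipton's construction uses a constant number of new counters to square the range of a counter. We use three new counters to raise the range to the power $m$, with the help of $m$ auxiliary counters shared by all levels. Sharing is sound because our tests run forever: no finite amount left over in a shared counter can help Eve.

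Fix $m$, and let $\nu\ge2$. Put $N_k=\nu^{m^k}$, so that $N_{k+1}=N_k^m$. We use the following $4m+6$ counters:
$$x_k,\bar x_k\ \ (0\le k\le m),\qquad z_1,\dots,z_m,\qquad h_1,\dots,h_m,\qquad y,\bar y,f,\bar f.$$
All priorities are $2$. Vertices belong to Eve unless stated otherwise. We write updates in brackets, as in $[u-1,\ z+1]$.

### 6.1 Testing that a counter is large

We define a gadget $\mathrm{Test}_k(u)$ for $u\in\{x_k,\bar x_k\}$ when $k<m$, and for $u\in\{y,\bar y,\bar f\}$ when $k=m$. Play never returns from a test.

The gadget $\mathrm{Test}_0(u)$ is an edge $[u-\nu]$ to a sink with a zero-weight loop.

Given the tests of level $k<m$, the gadget $\mathrm{Pay}_k(h)$ consists of four vertices joined in sequence by zero-weight edges:

1. a vertex with a loop $[x_k+1,\ \bar x_k-1]$;
2. an Adam vertex with an additional edge to $\mathrm{Test}_k(x_k)$;
3. a vertex with a loop $[x_k-1,\ \bar x_k+1,\ h-1]$;
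4. an Adam vertex with an additional edge to $\mathrm{Test}_k(\bar x_k)$.

The gadget $\mathrm{Test}_{k+1}(u)$ has an entry vertex $\mathsf L$, a second vertex $\mathsf R$, and:

* a loop $[u-1,\ z_{k+1}+1,\ h_1+1]$ at $\mathsf L$;
* for each $1\le j<m$, a *conversion* from $\mathsf L$ back to $\mathsf L$, consisting of $\mathrm{Pay}_k(h_j)$ followed by $[h_{j+1}+1]$;
* a *crossing* from $\mathsf L$ to $\mathsf R$, consisting of $\mathrm{Pay}_k(h_m)$;
* a loop $[u+1,\ z_{k+1}-1]$ at $\mathsf R$, and a zero-weight edge from $\mathsf R$ to $\mathsf L$.

Call a nonnegative valuation *$k$-admissible* if $z_j=0$ for $1\le j\le k$ and $x_j+\bar x_j\le N_j$ for $j<k$. Call it *$k$-exact* if, in addition, all these inequalities are equalities. No condition is placed on the counters $h_j$.

**Lemma 12.** *Eve wins $\mathrm{Test}_k(u)$ from every $k$-exact valuation with $u\ge N_k$. Adam wins it from every $k$-admissible valuation with $u<N_k$.*

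*Proof.* The case $k=0$ is clear. Consider $\mathrm{Test}_{k+1}(u)$. Until a lower test is entered, the quantities $z_j$ and $x_j+\bar x_j$ for $j\le k$ do not change. So the induction hypothesis applies to any lower test that is entered.

Suppose that the valuation is exact and $u\ge N_k^m$. In each payment Eve takes both loops as often as $\bar x_k$ and $x_k$ allow. This subtracts $N_k$ from $h$, and she wins any lower test that Adam enters.

She first takes the loop at $\mathsf L$ exactly $N_k^m$ times. Then, for $j=1,\dots,m-1$, she performs the $j$th conversion $N_k^{m-j}$ times. This produces the $N_k$ units of $h_m$ needed to cross. She restores $u$ at $\mathsf R$, returns to $\mathsf L$, and repeats forever.

Now suppose that the valuation is admissible and $u<N_k^m$. Adam enters a lower test whenever its counter is below $N_k$, and then wins by induction. Assume there is an infinite play with nonnegative counters in which this never happens.

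Every payment in this play terminates. It has $x_k=N_k$ at its second vertex and $\bar x_k=N_k$ at its fourth, so it subtracts exactly $N_k$ from $h$. Consider
$$H=\sum_{j=1}^mN_k^{\,j-1}h_j.$$
A conversion preserves $H$, the loop at $\mathsf L$ adds $1$, and a crossing subtracts $N_k^m$. The sum $u+z_{k+1}$ is constant and less than $N_k^m$. Hence the loop at $\mathsf L$ is taken fewer than $N_k^m$ times between consecutive crossings, and $H$ strictly decreases from one crossing to the next.

So there are finitely many crossings, and therefore finitely many uses of the loops at $\mathsf L$ and $\mathsf R$. Eventually only conversions occur. Each decreases $\sum_jh_j$ by $N_k-1\ge1$, a contradiction. ∎

**Remark 13.** Take one test, and replace each payment by a direct subtraction of $W\ge2$, so that each conversion and the crossing become single edges. This gives a game with two vertices and $d=m+2$ counters $u,z,h_1,\dots,h_m$. By the same argument, Eve wins if initially $u\ge W^m$, and loses if $u+z<W^m$. So every winning credit has norm at least $W^{d-2}/2$.

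### 6.2 Simulating a Turing machine

Put $N=N_m$. Fix a deterministic machine with one two-way infinite tape, and an input of length $\nu$ on which it halts within $N$ steps. The input occupies cells $1,\dots,\nu$, and the head starts on cell $1$.

Let $\sigma_t(i)$ be the content of cell $i$ at time $t$, including the state if the head is there. A halting configuration is repeated forever. There is a fixed local rule $\delta$ with
$$\sigma_{t+1}(i)=\delta\bigl(\sigma_t(i-1),\sigma_t(i),\sigma_t(i+1)\bigr).$$
We normalise the machine so that it accepts exactly when $\sigma_N(0)$ is a designated symbol $\mathsf{acc}$.

*Initialisation.* All counters start at $0$. For each $k\le m$, the play passes an edge $[x_k+1]$ and then a sequence of $m^k$ vertices. These carry alternately the loop $[x_k-1,\ \bar x_k+\nu]$ and the loop $[\bar x_k-1,\ x_k+\nu]$. Each vertex multiplies $x_k+\bar x_k$ by at most $\nu$, and Eve can achieve exactly $\nu$ every time.

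A last vertex has two loops, one decrementing $x_m$ and one decrementing $\bar x_m$. Both increment $y$, $\bar y$ and $f$.

Eve cannot stay in this part forever. It ends in an $m$-admissible valuation with $y=\bar y=f=N'$ for some $N'\le N$. She can make the valuation $m$-exact with $N'=N$.

*Simulation.* We use the standard alternating verification of a computation table. There is a vertex for each symbol $a$, and play starts at $\mathsf{acc}$. After $t$ steps we will have $\bar f=t$, $y=N'+i$ and $\bar y=N'-i$ for some $i$. Being at $a$ then represents Eve's claim that $\sigma_{N-t}(i)=a$. She has two kinds of move.

* *Step.* She chooses $(a_{-1},a_0,a_1)\in\delta^{-1}(a)$, with update $[f-1,\ \bar f+1]$. Adam chooses $\varepsilon\in\{-1,0,1\}$, and play moves to $a_\varepsilon$ with update $[y+\varepsilon,\ \bar y-\varepsilon]$.
* *Stop.* She asserts $t\ge N$, and makes one further choice. She may pick $j\in\{1,\dots,\nu\}$ with $\sigma_0(j)=a$ and assert both $i\ge j$ and $i\le j$. If $a$ is the blank symbol, she may instead assert $i\le0$, or assert $i\ge\nu+1$.

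After a stop, Adam selects one assertion to check.

* The assertion $t\ge N$ leads to $\mathrm{Test}_m(\bar f)$.
* The assertion $i\ge j$ leads to $[y-j]$ and then $\mathrm{Test}_m(y)$.
* The assertion $i\le j$ leads to $[\bar y+j]$ and then $\mathrm{Test}_m(\bar y)$.

Any vertex left without an outgoing edge receives the losing loop $[f-1]$.

If the machine accepts, Eve initialises exactly, tells the truth for $N$ steps, and stops with true assertions. All counters stay nonnegative, and she wins by Lemma 12.

If the machine rejects, her first claim is false, and Adam can keep the claim false at every step. She can make at most $N'\le N$ steps. When she stops, one of her assertions is false. Checking it either makes a counter negative or starts a test on a value below $N$. Adam wins by Lemma 12.

*The time bound.* For fixed $m$ and a fixed machine, the game has $O(\nu)$ edges, with weights of norm at most $\nu+1$. Subdivide each edge into unit updates that are monotone in each counter. This gives an equivalent game with $W=1$ and $O(\nu^2)$ vertices, constructible in time $O(\nu^3)$.

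Let $\kappa=\lfloor(m^m-1)/2\rfloor$. By the time hierarchy theorem, some language is decidable in time $O(\nu^\kappa)$ but not in time $O(\nu^{\kappa-1})$. A one-tape machine decides it in $O(\nu^{2\kappa})$ steps, which is at most $N$ for large $\nu$.

An algorithm for GC with exponent $e=(m^m-4)/6\ge1$ would decide this language in time $O(\nu^{3e})$. Since $3e\le\kappa-1$, this is impossible. ∎

## 7. Proof of Theorem 5

Let $G_k$ be $G$ with weights $kw+(1,\dots,1)$. For AC, this amounts to adding $1/k$ to every coordinate of every weight. The same perturbation is used in dimension one in [16]. Put $H=2dnW$ and $k_0=H^{d+1}$.

**Lemma 14.** *For a vertex $v$, the following are equivalent:*

* *(a) Eve wins MP in $G$;*
* *(b) Eve wins AC in $G_{k_0}$;*
* *(c) Eve wins AC in $G_k$ for every $k\ge1$.*

*Proof.* **(a) implies (b).** A play that is winning for MP has its prefix weights in $G_{k_0}$ bounded below. So no strategy of Adam wins $G_{k_0}$ against all credits, and the Fact applies.

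**(b) implies (c).** Fix a positional strategy of Adam, and a play consistent with it that Eve wins in $G_{k_0}$. The edges seen infinitely often form a strongly connected graph $X$ with even largest priority. Let $S$ be the set of $w$-weights of the simple cycles of $X$.

Suppose that no convex combination of $S$ is nonnegative. By the minimax theorem, the polyhedron
$$\{\lambda\ge0:\lambda\cdot a\le-1\text{ for all }a\in S\}$$
is nonempty. By Cramer's rule, it has a vertex $\lambda$ with $\|\lambda\|\le d!\,(nW)^d$. The product of $\lambda$ with the $G_{k_0}$-weight of any simple cycle of $X$ is then at most $-k_0+nd\cdot d!\,(nW)^d<0$. This contradicts the energy condition.

So some nonempty multiset of cycles of $X$ has nonnegative $w$-weight. Its $G_k$-weight is positive in every coordinate. Insert enough copies of it into a closed walk that covers $X$. This gives a reachable closed walk with nonnegative $G_k$-weight and even largest priority, which defeats Adam's strategy in $G_k$. The Fact gives (c).

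**(c) implies (a).** We use an attractor decomposition, as in the one-dimensional case [17]. Eve's winning regions in the games $G_k$ decrease with $k$, and so stabilise. Restricting to the limit, we may assume that (c) holds at every vertex. Call such a game *good*.

An *attractor* is the set of vertices from which Eve can force a visit to a given target. Removing an attractor from a good game leaves a good game, since at the remaining vertices only Adam loses options.

We prove the following by induction on the number of vertices, starting from the empty game. In a good game, Eve can enforce the parity condition from every vertex while losing at most $f(t)$ in each coordinate during the first $t$ moves. Here $f(t)=o(t)$ is nondecreasing and independent of the play. Let $q$ be the largest priority.

*Suppose $q$ is odd.* For each $k$, take a positional winning strategy in the capped version of $G_k$. Take a bottom strongly connected component of the configurations reachable under it. Its projection $D_k$ is nonempty and avoids priority $q$. Adam cannot leave $D_k$, and Eve wins $G_k$ inside $D_k$ from each of its vertices.

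Some set $D$ equals $D_k$ for infinitely many $k$, so the subgame on $D$ is good. Outside the attractor of $D$, Eve uses the inductive strategy for that subgame. If the attractor is entered, she moves to $D$ and uses the inductive strategy there. The loss is at most the sum of the two inductive bounds and $nW$.

*Suppose $q$ is even.* Let $Z$ be the attractor of the vertices of priority $q$, and let $f$ be the inductive bound outside $Z$. Eve plays in stages $k=1,2,\dots$. In stage $k$ she first follows a winning strategy for $G_k$ for $T_k$ moves. She then uses the inductive strategy for as long as the play is outside $Z$. Once in $Z$, she forces a visit to priority $q$, which ends the stage.

The parity condition holds whether or not all stages end. There are constants $b_k\ge1$, independent of the $T_k$, such that the first $t$ moves of stage $k$ lose at most $t/k+b_k$. Choose $T_k\ge k\,b_{k+1}$.

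Fix $k$, and consider the first $t$ moves of any play. Each stage $j<k$ loses at most $T_jW+f(t)+nW$. The stages from $k$ on lose at most $b_k+2t/k$ in total, since $b_{j+1}\le T_j/j$. So the worst-case loss is at most $2t/k+o(t)$ for every $k$, and is therefore $o(t)$. ∎

Lemma 14 is a polynomial-time reduction from MP to AC. With the Fact and Theorem 3, it shows that MP is coNP-complete.

To obtain the exponent $O(d^2)$, we implement $G_{k_0}$ with small weights. Add counters $g_1,\dots,g_{d+1}$ to $G$, and let every edge increment $g_1$. After each move, send the play through a new Eve vertex of priority $1$. Its loops exchange $H$ units of $g_j$ for one unit of $g_{j+1}$ when $j\le d$, and $H$ units of $g_{d+1}$ for one unit of every original counter.

With any fixed credit, after $t$ original moves Eve has gained at most $t/k_0+O(1)$ in each original counter through these exchanges. By exchanging greedily she gains at least $\lfloor t/k_0\rfloor$. So this game is equivalent to $G_{k_0}$ for AC. It has $2n$ vertices, dimension $2d+1$ and weights bounded by $H$. Theorem 2 completes the proof. ∎
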